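\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\lval}{\underline{\mathrm{val}}\,}
\newcommand{\uval}{\overline{\mathrm{val}}\,}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Determinacy by splicing]{A short proof of determinacy under eventual perfect monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmaya proved that an infinite zero-sum game with a Borel winning set has a value if the players have perfect recall and eventually learn each other's actions. This paper derives his theorem directly from the determinacy of Borel games with perfect information. The proof sorts the finite-horizon winning sets into finitely many classes of nearly interchangeable sets, and uses these classes as the moves of a deterministic auxiliary game. It needs no theorem about stochastic games or Blackwell games.
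\end{abstract}
\maketitle

\section{Setup}\label{sec-setup}
Let $A$ be a finite nonempty set of \emph{actions}, let $P_n$ be a partition of $A^n$ for each $n\in\bbn=\{0,1,\dots\}$, and let $W\subseteq A^\bbn$ be a Borel set. These data define a zero-sum game $\Gamma(W)$. An action $a_n\in A$ is chosen at every stage $n$, by player~1 if $n$ is even and by player~2 if $n$ is odd. The player who chooses $a_n$ is told only which atom of $P_n$ contains the \emph{history} $(a_0,\dots,a_{n-1})$. Player~1 wins when the \emph{play} $(a_0,a_1,\dots)$ belongs to $W$.

A \emph{(behavioral) strategy} $x$ of player~1 consists of maps $x_n:P_n\to\Delta(A)$, one for each even $n$, which give his mixed action at each atom. A strategy $y$ of player~2 consists of such maps for odd $n$. Write $\mu_{x,y}$ for the distribution of the play under $x$ and $y$, and put
\[
\lval\Gamma(W)=\sup_x\inf_y\mu_{x,y}(W),\qquad
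\uval\Gamma(W)=\inf_y\sup_x\mu_{x,y}(W).
\]
The first number never exceeds the second. When they coincide the game is \emph{determined}, and this number is its \emph{value}.

For a play $u=(u_0,u_1,\dots)$ let $u|_n=(u_0,\dots,u_{n-1})$. Write $u\sim_n u'$ if one atom of $P_n$ contains both $u|_n$ and $u'|_n$.

\begin{definition}
The game has \emph{perfect recall} if, for every $n$, the relation $u\sim_{n+2}u'$ implies both $u_n=u'_n$ and $u\sim_n u'$.
\end{definition}

\begin{definition}
The game has \emph{eventual perfect monitoring} if any two distinct plays $u,u'$ satisfy $u\nsim_k u'$ for all sufficiently large $k$.
\end{definition}

Two classical families of games have both properties.

\medskip
\noindent\textbf{Gale--Stewart games.} Here each action is seen as soon as it is played~\cite{gale-stewart}. Martin~\cite{martin-75} showed that if $W$ is Borel then one of the players has a pure winning strategy.

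\noindent\textbf{Blackwell games.} Here the actions of stages $2k$ and $2k+1$ are in effect simultaneous, and are announced together~\cite{blackwell}. Martin~\cite{martin-98} deduced the determinacy of these games from his earlier theorem.

\medskip
In general the game may never reach a point at which both players know the whole history, and then it does not break into subgames. Shmaya showed that it has a value nonetheless.

\begin{theorem}[Shmaya~\cite{shmaya}]\label{thetheorem}
If $A$ is finite, $W$ is Borel, and $\Gamma(W)$ has perfect recall and eventual perfect monitoring, then $\Gamma(W)$ is determined.
\end{theorem}

Shmaya's proof restricts the mixed actions to finite grids, builds a stochastic game in which Chance carries out the players' randomizations after a delay, and compares the two games by coupling their random plays. It then invokes the stochastic version of Blackwell determinacy~\cite{martin-98,maitra-sudderth}, together with a theorem on approximating the value by compact winning sets~\cite{mps}. Arieli and Levy~\cite{arieli-levy} later extended the theorem to random signals.

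The proof given here has no Chance player and no coupling, and it never translates a strategy of one game into a strategy of another. The only theorem on infinite games that it uses is Martin's theorem on Gale--Stewart games, on which Shmaya's proof also depends through~\cite{martin-98}. Blackwell determinacy for Borel winning sets and the approximation by compact sets thus become consequences of the argument.

Several ingredients come from earlier work. Lemmas~\ref{lem-limit} and~\ref{lem-delay} are variants of two elementary lemmas of Shmaya, reproved here, and the plan of passing through compact sets is also his. An auxiliary game in which one player makes claims while the other picks the play is the device of Martin~\cite{martin-98}. Continuation values that depend on how the still hidden actions were randomized go back to Scarf and Shapley~\cite{scarf-shapley}. Classifying pieces by their effect in all contexts follows the Myhill--Nerode theorem~\cite{nerode}, and the use of finite messages about a privately held set was suggested by the games of Karchmer and Wigderson~\cite{kw}. What is new, as far as I know, is Lemma~\ref{lem-splice} and the auxiliary game built from it.

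Section~\ref{sec-clopen} treats games with a finite horizon, and Section~\ref{sec-proof} proves Theorem~\ref{thetheorem}. Sections~\ref{sec-role} and~\ref{sec-open} comment on the monitoring assumption and on the limits of the method. The appendix states Martin's theorem.

\section{Games with a clopen winning set}\label{sec-clopen}
Fix $A$ and partitions $(P_n)$ with perfect recall. For $h\in A^n$, the \emph{cylinder} $[h]$ is the set of plays that begin with $h$, and $n$ is its \emph{length}. Let $\calc$ be the family of clopen subsets of $A^\bbn$, that is, of finite unions of cylinders.

If $C\in\calc$, then the winner of $\Gamma(C)$ is decided after a fixed number of stages, so $\Gamma(C)$ is a finite game with perfect recall. Every finite zero-sum game with perfect recall has a value and optimal behavioral strategies, by the theorems of von Neumann~\cite{von-neumann} and Kuhn~\cite{kuhn}. Denote the value of $\Gamma(C)$ by $v(C)$. Clearly $v$ is monotone, $v(\emptyset)=0$ and $v(A^\bbn)=1$.

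\begin{lemma}\label{lem-limit}
Let $K_0\supseteq K_1\supseteq\cdots$ be clopen sets with intersection $K$, and let $r$ be a real number.
\begin{enumerate}
\item If $K\subseteq W$ and $v(K_n)\geq r$ for all $n$, then $\lval\Gamma(W)\geq r$.
\item If $K\cap W=\emptyset$ and $v(A^\bbn\setminus K_n)\leq r$ for all $n$, then $\uval\Gamma(W)\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The strategies of player~1 form a compact product of simplices, on which $x\mapsto\mu_{x,y}(K_n)$ is continuous. In case~(1), the sets $\{x:\mu_{x,y}(K_n)\geq r\text{ for all }y\}$ are therefore compact, nonempty and decreasing in $n$. A strategy $x$ in their intersection satisfies $\mu_{x,y}(W)\geq\mu_{x,y}(K)=\lim_n\mu_{x,y}(K_n)\geq r$ for all $y$. In case~(2), the same argument gives a strategy $y$ of player~2 with $\mu_{x,y}(K)\geq 1-r$ for all $x$.
\end{proof}

\section{Proof of Theorem~\ref{thetheorem}}\label{sec-proof}
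In this section the partitions also satisfy eventual perfect monitoring.

\subsection*{Overview of the proof}
Given clopen sets $C_h$, one for each history $h$ of length $n$, we can \emph{splice} them into a single winning set by using $C_h$ on the cylinder $[h]$. The main lemma says that, up to a small error, the value of the result depends on only finitely much information about each $C_h$. In the auxiliary game one player, Prover, supplies more and more of this information about a set of large value, while the other, Challenger, traces a play. If Prover can force the play into $W$, then splicing his answers gives a compact subset of $W$ that is good for player~1. If Challenger can keep it out of $W$, then the plays she traces form a compact set that is good for player~2.

\subsection*{Preliminaries}
\begin{lemma}\label{lem-delay}
For every $n$ there is $N\geq n$ such that $u|_n=u'|_n$ whenever $u\sim_k u'$ for some $k\geq N$.
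\end{lemma}
\begin{proof}
The set $E_k=\{(u,u'):u\sim_k u',\ u|_n\neq u'|_n\}$ is compact, since membership in it depends on finitely many coordinates. Perfect recall gives $E_{k+2}\subseteq E_k$, and eventual perfect monitoring gives $\bigcap_k E_{2k}=\bigcap_k E_{2k+1}=\emptyset$. Hence $E_k=\emptyset$ for all large $k$.
\end{proof}

\subsection*{Splicing winning sets}
\begin{lemma}\label{lem-splice}
For every $n$ and every $\delta>0$, the family $\calc$ has a partition into finitely many cells with the following property. Suppose that $H\subseteq A^n$ and that, for each $h\in H$, the sets $C_h,D_h\in\calc$ lie in a common cell, which may depend on $h$. Then
\[
C=\bigcup_{h\in H}\bigl(C_h\cap[h]\bigr)\quad\text{and}\quad D=\bigcup_{h\in H}\bigl(D_h\cap[h]\bigr)
\]
satisfy $|v(C)-v(D)|\leq\delta$.
\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{lem-delay}. Write strategies as $x=(p,\xi)$ and $y=(q,\eta)$, where $p,q$ govern the stages before $N$ and $\xi,\eta$ govern all the others. For $B\in\calc$ define
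\[
F_B(p,q)=\sup_\xi\inf_\eta\ \mu_{(p,\xi),(q,\eta)}(B).
\]
These functions have three properties.

First, $F_B$ determines the value:
\begin{equation}\label{eq-value}
v(B)=\sup_p\inf_q F_B(p,q).
\end{equation}
Indeed, moving a supremum to the right of an infimum can only increase an expression, so
\[
\sup_{p,\xi}\,\inf_{q,\eta}\ \mu_{x,y}(B)\ \leq\ \sup_p\inf_q\sup_\xi\inf_\eta\ \mu_{x,y}(B)\ \leq\ \inf_{q,\eta}\,\sup_{p,\xi}\ \mu_{x,y}(B),
\]
and both ends equal $v(B)$.

Second, $F_B$ is additive over the cylinders of length $n$:
\begin{equation}\label{eq-add}
F_B=\sum_{h\in A^n}F_{B\cap[h]}.
\end{equation}
By the choice of $N$, every atom of $P_k$ with $k\geq N$ consists of extensions of a single $h\in A^n$. So $\xi$ and $\eta$ split into freely chosen components $\xi_h$ and $\eta_h$, $h\in A^n$. For fixed $p,q$, the term indexed by $h$ in $\mu_{x,y}(B)=\sum_h\mu_{x,y}(B\cap[h])$ depends only on $\xi_h$ and $\eta_h$. The infimum and the supremum can therefore be taken term by term, which gives~\eqref{eq-add}.

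Third, the family $\{F_B:B\in\calc\}$ is equicontinuous. For $g\in A^N$, let $\lambda_g(p,q)$ be the probability that the play begins with $g$. Let $\nu_g(\xi,\eta)\in[0,1]$ be the probability of $B$ when the game is started at $g$ and continued with $\xi,\eta$. Then $\mu_{x,y}(B)=\sum_g\lambda_g(p,q)\nu_g(\xi,\eta)$, and so
\[
|F_B(p,q)-F_B(p',q')|\leq\sum_{g\in A^N}|\lambda_g(p,q)-\lambda_g(p',q')|.
\]
This bound does not involve $B$, and each $\lambda_g$ is a polynomial.

The pairs $(p,q)$ range over a finite product of simplices, and $0\leq F_B\leq1$. By the Arzel\`a--Ascoli theorem, $\{F_B:B\in\calc\}$ can be divided into finitely many parts of diameter at most $\delta/|A|^n$ in the supremum norm. Put $B$ and $B'$ in the same cell if, for every $h\in A^n$, the functions $F_{B\cap[h]}$ and $F_{B'\cap[h]}$ lie in the same part. There are finitely many cells. For $C$ and $D$ as in the statement, \eqref{eq-value} and~\eqref{eq-add} give
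\[
|v(C)-v(D)|\leq\|F_C-F_D\|_\infty\leq\sum_{h\in H}\bigl\|F_{C_h\cap[h]}-F_{D_h\cap[h]}\bigr\|_\infty\leq\delta.\qedhere
\]
\end{proof}

\subsection*{The auxiliary game}
Fix $0<c\leq1$ and $\ep>0$. The property in Lemma~\ref{lem-splice} is preserved when the partition is refined. We can therefore choose finite partitions $\calq_0,\calq_1,\dots$ of $\calc$, each refining the previous one, such that
\begin{itemize}
\item[(a)] $\calq_n$ has the property in Lemma~\ref{lem-splice} for length $n+1$ and $\delta=\ep/2^{n+1}$;
\item[(b)] sets in the same cell of $\calq_n$ meet the same cylinders of length $n+1$.
\end{itemize}

The game $G$ has perfect information and is played in rounds $n=0,1,\dots$. In round $n$:
\begin{itemize}
\item Prover names a cell $Q_n\in\calq_n$. The cell $Q_0$ must contain a set of value at least $c$, and for $n\geq1$ he must have $Q_n\subseteq Q_{n-1}$.
\item Challenger then names an action $a_n\in A$ such that the members of $Q_n$ meet the cylinder $[a_0,\dots,a_n]$. By~(b), either all of them do or none does.
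\end{itemize}
Prover wins if $(a_0,a_1,\dots)\in W$, and Challenger wins otherwise.

A legal move always exists. Prover can open with the cell of $A^\bbn$ and can always pass to a subcell. Challenger can move in round $0$ because a set of positive value is nonempty. She can move in round $n\geq1$ because the members of $Q_n\subseteq Q_{n-1}$ meet $[a_0,\dots,a_{n-1}]$. Prover's winning set is the preimage of $W$ under a continuous map, so it is Borel. By Proposition~\ref{pro-martin}, one of the two players has a winning strategy.

\begin{lemma}\label{lem-game}
If Prover has a winning strategy in $G$, then $\lval\Gamma(W)\geq c-\ep$. If Challenger has one, then $\uval\Gamma(W)\leq c$.
\end{lemma}
\begin{proof}
Fix a winning strategy for the player who has one. Let $H_n$ be the set of histories $(a_0,\dots,a_{n-1})$ that occur in runs of $G$ consistent with this strategy, and put
\[
K_n=\bigcup_{h\in H_n}[h],\qquad K=\bigcap_nK_n.
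\]
The sets $K_n$ are clopen and decreasing. If $u\in K$, then the positions of $G$ that are consistent with the strategy and whose actions agree with $u$ form an infinite, finitely branching tree. By K\"onig's lemma, some run consistent with the strategy produces $u$. Hence $K\subseteq W$ if the winner is Prover, and $K\cap W=\emptyset$ if the winner is Challenger.

\emph{Suppose that the winner is Prover.} Each $h\in H_n$ determines the cell $Q_h\in\calq_n$ that he names in round $n$. Choose $C_h\in Q_h$, taking a set of value at least $c$ when $h$ is the empty history, and let
\[
M_n=\bigcup_{h\in H_n}\bigl(C_h\cap[h]\bigr)\subseteq K_n.
\]
Thus $v(M_0)\geq c$. By the rule for Challenger's moves, $H_{n+1}$ consists of exactly those histories $ha$, with $h\in H_n$ and $a\in A$, for which $C_h$ meets $[ha]$. Therefore
\[
M_n=\bigcup_{ha\in H_{n+1}}\bigl(C_h\cap[ha]\bigr),\qquad
M_{n+1}=\bigcup_{ha\in H_{n+1}}\bigl(C_{ha}\cap[ha]\bigr).
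\]
Since $Q_{ha}\subseteq Q_h$, both $C_h$ and $C_{ha}$ lie in the cell $Q_h$ of $\calq_n$. By~(a), $v(M_{n+1})\geq v(M_n)-\ep/2^{n+1}$. It follows that $v(K_n)\geq v(M_n)\geq c-\ep$ for all $n$, and Lemma~\ref{lem-limit}(1) applies.

\emph{Suppose that the winner is Challenger.} Fix $n$ and let $C=A^\bbn\setminus K_n$. If $v(C)\geq c$, then Prover may legally name, in every round, the cell that contains $C$. Against these moves Challenger's strategy produces a history $h\in H_n$ such that $C$ meets $[h]$. This is impossible, because $[h]\subseteq K_n$. Hence $v(A^\bbn\setminus K_n)<c$ for all $n$, and Lemma~\ref{lem-limit}(2) applies.
\end{proof}

\subsection*{Proof of Theorem~\ref{thetheorem}}
If $\Gamma(W)$ were not determined, we could choose $c$ and $\ep$ with
\[
\lval\Gamma(W)<c-\ep<c<\uval\Gamma(W).
\]
By Lemma~\ref{lem-game}, neither player would have a winning strategy in $G$, contrary to Proposition~\ref{pro-martin}.\qed

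\medskip
The proof also shows that the value of $\Gamma(W)$ is the supremum of the values of $\Gamma(K)$ over compact $K\subseteq W$. Indeed, if $c$ is positive and below the value, then Prover wins $G$, and Lemma~\ref{lem-limit}(1), applied with $K$ in place of $W$, shows that $\Gamma(K)$ has value at least $c-\ep$.

\section{The role of eventual perfect monitoring}\label{sec-role}
The monitoring assumption enters only through the additivity~\eqref{eq-add}. Without it, a player may be unable to tell which piece of a spliced set is in force, and Lemma~\ref{lem-splice} can fail.

\begin{example}
Let $A=\{0,1\}$, and let each player observe only his own actions. For $j\in\bbn$ let $B_j=\{u:u_{2j+1}=u_0\}$. Then $\Gamma(B_j)$ is matching pennies, so $v(B_j)=1/2$. For $i\neq j$, however, the spliced set $(B_i\cap[0])\cup(B_j\cap[1])$ has value $0$, since player~2 can play $1$ at stage $2i+1$ and $0$ at stage $2j+1$. So for $n=1$ and $\delta<1/2$, no two of the sets $B_j$ can share a cell.
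\end{example}

\section{Open questions}\label{sec-open}
Shmaya~\cite{shmaya} asks whether Theorem~\ref{thetheorem} remains true when the players eventually learn only who has won, and whether it extends to bounded Borel payoff functions. The present proof settles neither question. In the first case Lemma~\ref{lem-delay} is not available. In the second, the natural substitute for a compact subset of $W$ is an upper semicontinuous function below the payoff, and such functions need not approximate the value even in Blackwell games; see~\cite{afps}.

\appendix
\section{Martin's theorem for Gale--Stewart games}
Let $T$ be a nonempty set of finite sequences from a countable set. Assume that $T$ is closed under initial segments and that every member of $T$ has a proper extension in $T$. Let $[T]$ be the set of infinite branches of $T$, with the topology inherited from the product of discrete spaces. Given $V\subseteq[T]$, two players start from the empty sequence and alternately extend it by one term, staying in $T$ and seeing all earlier moves. The first player wins if the resulting branch lies in $V$, and the second wins otherwise.

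\begin{proposition}[Martin~\cite{martin-75}; see {\cite[Theorem 20.5]{kechris}}]\label{pro-martin}
If $V$ is Borel, then one of the players has a pure winning strategy.
\end{proposition}

In Section~\ref{sec-proof}, $T$ is the tree of legal positions of $G$.

\end{document}
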